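\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\def\Mod{\mathrm{Mod}}
\def\PML{\mathbb P\mathcal{ML}}
\def\T{\mathcal T}
\def\Tb{\overline{\mathcal T}}
\def\C{\mathcal C}
\def\Y{\mathcal Y}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\Gb{\overline G}
\def\Gh{\widehat G}
\def\d{\mathrm d}
\def\wt{\mathrm{wt}}

\begin{document}

\title{\textbf{Compact Kleinian manifolds in the mapping class group:\\ recognizing geometric finiteness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A discrete group of isometries of $\mathbb H^3$ has a largest domain of discontinuity in the sphere at infinity. Its Kleinian manifold is the quotient of the union of $\mathbb H^3$ with this domain, and is compact exactly when the group is convex cocompact.

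Let $S$ be a closed oriented surface of genus at least two, $\Mod(S)$ its mapping class group, $\C(S)$ its curve graph, and $\Tb=\T(S)\cup\PML(S)$ Thurston's compactification of its Teichm\"uller space. J.~McCarthy and A.~Papadopoulos attached a domain of discontinuity $\Delta_G\subset\PML(S)$ to each subgroup $G$ of $\Mod(S)$ \cite{MP}. B.~Farb and L.~Mosher called a finitely generated $G$ convex cocompact when its orbits in $\T(S)$ are quasi-convex \cite{FM}. The two notions are tied together by the following theorem of \cite{KL}, whose last condition was also found by U.~Hamenst\"adt \cite{Ham}.

\begin{theorem}[Kent--Leininger]\label{KLthm}
For a finitely generated $G<\Mod(S)$, these conditions are equivalent:
\begin{itemize}
\item $G$ is convex cocompact.
\item $(\T(S)\cup\Delta_G)/G$ is compact.
\item An orbit map $G\to\C(S)$ is a quasi-isometric embedding.
\end{itemize}
\end{theorem}

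Here $\Delta_G$ is a choice. Questions 3 and 4 of \cite{KL} ask whether it is the largest choice, and whether the theorem survives its enlargement. Kent and Leininger later found a ``fake Schottky group'' \cite{fake}. It is built by the classical Schottky construction in $\Tb$, yet it contains reducible elements, and its $\Delta_G$ is not maximal.

So let us call $(\T(S)\cup\Omega)/G$ a \textbf{Kleinian manifold} for $G$ whenever $\Omega$ is \emph{any} invariant open subset of $\PML(S)$ such that $G$ acts properly discontinuously on $\T(S)\cup\Omega$. We ask which groups have a compact one.

The answer is a form of the geometric finiteness that Mosher asked for in \cite{Mosher}. We say that $G$ is \textbf{geometrically finite} if it has a finite index subgroup that is finitely generated, is hyperbolic relative to finitely many abelian reducible subgroups, and whose coned-off Cayley graph is quasi-isometrically embedded in $\C(S)$ by an orbit map. These are the reducibly geometrically finite groups of \cite{RGF} with virtually abelian peripheral subgroups. They include the parabolically geometrically finite groups of \cite{DDLS}.

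We say that $G$ is \textbf{twist-free} if, for each pure element of $G$, every curve of its canonical reduction system bounds one of its pseudo-Anosov components. Twisting along the boundary of such a component is allowed. Our first main result is

\begin{theorem}\label{main}
A subgroup $G$ of $\Mod(S)$ with a compact Kleinian manifold is geometrically finite and contains no nontrivial multitwist. If $G$ is twist-free, these conditions are equivalent:
\begin{itemize}
\item A finite index subgroup of $G$ has a compact Kleinian manifold.
\item $G$ is finitely generated, an orbit map $G\to\T(S)$ is a quasi-isometric embedding, and the reducible subgroups of $G$ are virtually abelian.
\item $G$ is geometrically finite.
\end{itemize}
\end{theorem}

Thus compactness forces relative hyperbolicity, with no assumption on the group or on the domain. For instance, no group containing $F_2\times\mathbb Z$ has a compact Kleinian manifold, and a purely pseudo-Anosov group has one only if it is convex cocompact.

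A compact Kleinian manifold yields an equivariant coarsely Lipschitz retraction $\T(S)\to G$. We find that reducible subgroups are virtually abelian by applying this retraction to pinched surfaces [Theorem \ref{necessary}]. The passage from there to the curve graph is our second main result.

\begin{theorem}\label{undistorted}
A finitely generated subgroup of $\Mod(S)$ is geometrically finite if and only if it is undistorted and its reducible subgroups are virtually abelian.
\end{theorem}

Neither relative hyperbolicity nor finiteness of the number of cusps is assumed on the right. When there are no infinite reducible subgroups, this is the theorem of M.~Bestvina, K.~Bromberg, Kent, and Leininger \cite{BBKL}. That geometric finiteness implies undistortion is known in many cases from work of C.~Loa \cite{Loa} and B.~Udall \cite{Udall}, and our concern is the other implication.

We begin as in \cite{BBKL}, where slow progress in $\C(S)$ produces a reducible element by the pigeonhole principle. The new step is that a slow geodesic must visit a single peripheral coset at two times separated by a \emph{definite fraction} of its length [Proposition \ref{long}]. The linear estimate keeps short excursions into cusps from cancelling long ones.

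To build Kleinian manifolds, we first treat an abelian group. We tilt its length functions by a small generic character and keep the points whose tilted length is proper [Proposition \ref{cusp}]. This is the choice of a linearization in geometric invariant theory, and is akin to the balanced thickenings of M.~Kapovich, B.~Leeb, and J.~Porti \cite{KLP}. We then assemble these domains over the Bowditch boundary, in the spirit of T.~Weisman's boundary extensions \cite{Weisman}. One consequence is that the groups need not be hyperbolic.

\begin{corollary}[Abundance]
Every free product of finitely many finitely generated free abelian groups is isomorphic to a subgroup of some $\Mod(S)$ with a compact Kleinian manifold.
\end{corollary}

\begin{proof}
For each factor, choose as many disjoint nonannular proper domains as its rank. Place the families so that boundaries from different families are at distance at least three in $\C(S)$. Choose a pure mapping class supported and pseudo-Anosov on each domain. By Theorem A of \cite{RGF}, high powers of these generate the free product, which is geometrically finite relative to its factors. (For one factor this is clear.) Reducible elements are conjugate into the factors, so the group is twist-free, and Theorem \ref{sufficient} applies.
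\end{proof}

\begin{remark}
The classification is complete only for twist-free groups. In general we prove that geometric finiteness is necessary, see Section \ref{questions}. We also do not settle the larger questions of \cite{FM,KL}: whether finitely generated purely pseudo-Anosov groups are convex cocompact, and whether convex cocompact groups are virtually free.
\end{remark}

\section{Background}

\subsection{Pure subgroups}

A mapping class or subgroup is \textbf{pure} if it acts trivially on $H_1(S;\mathbb Z/3)$. We use the following facts from \cite{Ivanov}. Pure groups are torsion free. A pure class preserving a multicurve preserves each of its curves and complementary components. A nontrivial pure reducible group $H$ has a nonempty canonical reduction system $\sigma(H)$, which its normalizer preserves. On each component of $S-\sigma(H)$, the group induced by $H$ is torsion free. It is trivial, or is generated by a pseudo-Anosov class, or contains two independent pseudo-Anosov classes and so has finite centralizer.

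\subsection{Subsurface projections}

A \textbf{domain} is an essential connected subsurface other than a pair of pants. A curve \textbf{crosses} a domain $Y$ if its projection $\pi_Y$ is nonempty. Equivalently, it intersects a nonperipheral curve of $Y$, or the core if $Y$ is an annulus. Two domains \textbf{overlap} if they are neither disjoint nor nested. Note that \emph{a pure element of a twist-free group fixes every curve that crosses none of its pseudo-Anosov components}.

Fix a complete clean marking $\mu$, viewed as a finite filling set of curves, and a curve $c_0\in\mu$. Write $\d_Y(g,h)$ for the diameter of $\pi_Y(g\mu)\cup\pi_Y(h\mu)$ in $\C(Y)$. A curve $\beta$ is \textbf{$L$--short at $g$} if $i(\beta,g\mu)\le L$. Only finitely many curves are $L$--short at a given $g$.

The graphs $\C(Y)$ are hyperbolic \cite{MM1}. The distance between the projections of two curves is bounded in terms of their intersection number. A family of pairwise non-overlapping domains has bounded size. There are also constants $M$ and $K_0$ for which the following hold \cite{MM2,Behrstock}.
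\begin{itemize}
\item \emph{Bounded geodesic image.} If $Y\subsetneq Z$ and every vertex of a geodesic in $\C(Z)$ crosses $Y$, then its projection to $Y$ has diameter at most $M$.
\item \emph{Behrstock's inequality.} If $Y$ and $Z$ overlap, then $\d_Y(g,\partial Z)\le M$ or $\d_Z(g,\partial Y)\le M$.
\item \emph{Distance formula.} For $K\ge K_0$, the sum of those $\d_Y(g,h)$ that are at least $K$ agrees with distance in $\Mod(S)$, up to additive and multiplicative constants.
\end{itemize}
By E.~Klarreich's theorem \cite{Klarreich}, for nonannular $Y$ the points of $\partial\C(Y)$ are the minimal filling laminations of $Y$. If curves converge to such a point, their projective accumulation points are supported on it.

For a set $B$ of curves, let $B^\perp$ be the set of curves having zero intersection number with all of them. It depends only on the subsurface filled by $B$. The \textbf{height} of $B$ is the largest $k$ for which there are $\emptyset=B_0\subset\dots\subset B_k\subset B$ with the $B_i^\perp$ distinct. Heights are bounded by some $H=H(S)$.

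If $B$ and $B^\perp$ are nonempty, then $B^\perp\cap B^{\perp\perp}$ is a multicurve containing the boundary of the filled subsurface. We call its members the \textbf{boundary curves} of $B$. A domain crossed by a boundary curve of $B$ is crossed by a member of $B$, since otherwise its curves would lie in $B^\perp$.

\subsection{Lengths}

We represent points of $\Tb$ by geodesic currents \cite{Bonahon}, and set
\[
\|x\|=i(x,\mu),\qquad \|x\|_g=i(x,g\mu)=\|g^{-1}x\|.
\]
Representatives are normalized by $\|x\|=1$ when we take limits.

Let $Y$ be a nonannular domain, $\lambda^\pm$ the laminations of a pseudo-Anosov class on $Y$, and $c$ a curve in $Y$ or $\partial Y$. Let $\beta$ be a curve and $e\in\pi_Y(\beta)$. For every current $x$,
\begin{align}
i(x,T_c^{\pm1}\beta)&\le i(x,\beta)+i(c,\beta)\,i(x,c),\label{twist}\\
i(x,c)&\le C\big(i(x,\lambda^+)+i(x,\lambda^-)\big),\label{fill}\\
i(x,e)&\le 2\,i(x,\beta)+4\,i(x,\partial Y),\label{surgery}
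\end{align}
with $C$ independent of $x$. By density it suffices to check these when $x$ is a closed curve. The first and third then follow by surgery. For the second, consider the flat metric on $Y$ defined by $\lambda^\pm$. Each essential arc or nonperipheral loop of $x$ in $Y$ has length bounded below, and its intersection with $c$ is at most proportional to that length.

Similarly, $i(x,e)\le 4\,i(x,\partial Y)$ if $e$ is obtained by surgery on an arc of $\nu\cap Y$, where $\nu$ is a measured lamination with $i(x,\nu)=0$.

\subsection{Relative hyperbolicity}\label{relhyp}

Given a finitely generated $G$ and subgroups $P_1,\dots,P_k$, let $\Gh$ be the Cayley graph with an edge added between any two points of each left coset of each $P_i$. Suppose that $\Gh$ is hyperbolic, and that for each $n$ and $i$ only finitely many points of $P_i$ are joined to $1$ by paths of length at most $n$ avoiding the edges added to $P_i$. Then $G$ is hyperbolic relative to the $P_i$ \cite[Proposition 4.28]{DGO}.

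Relative hyperbolicity passes to finite index subgroups, with quasi-isometric coned-off graphs. An infinite subgroup with bounded orbits in $\Gh$ lies in a conjugate of some $P_i$.

The Bowditch compactification $\Gb=G\cup\partial G$ is compact and metrizable, and has the following properties \cite{Bowditch,Hruska}.
\begin{itemize}
\item If $g_n\to a$ and $g_n^{-1}\to b$ with $a,b\in\partial G$, then $g_n\to a$ uniformly on compact subsets of $\Gb-\{b\}$.
\item Each infinite peripheral subgroup $P$ fixes a point of $\partial G$, also denoted $P$, and acts properly and cocompactly on $\Gb-\{P\}$. Geodesics of $\Gh$ that run from a compact subset of $\Gb-\{P\}$ to the coset stabilized by $P$ enter that coset in a finite set.
\item The remaining points form $\partial\Gh$, and elements converging to one of them in $\Gb$ do so in $\Gh\cup\partial\Gh$. Each such $\xi$ is \textbf{conical}: there are $g_k\to\xi$ with $g_k^{-1}\to b$ and $g_k^{-1}\xi\to c\ne b$.
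\end{itemize}

\section{Kleinian manifolds}

\begin{theorem}\label{necessary}
If $G$ has a compact Kleinian manifold, then $G$ is finitely generated and its orbit maps to $\T(S)$ are quasi-isometric embeddings. Moreover, $G$ is undistorted, contains no nontrivial multitwist, and its reducible subgroups are virtually abelian.
\end{theorem}

\begin{proof}
We may pass to a finite index subgroup and assume that $G$ is pure. Let $W=\T(S)\cup\Omega$. Choose a compact $\K$ with $G\K=W$, and a compact neighborhood $\K'$ of $\K$ in $W$.

Hyperbolic lengths change by a factor of at most $e^{2t}$ over Teichm\"uller distance $t$ \cite{Wolpert}. So two sequences in $\T(S)$ whose distance tends to zero have the same accumulation points in $\Tb$. Hence $\K'$ contains the closed $\epsilon$--neighborhood of $\K\cap\T(S)$ for some $\epsilon>0$. Subdividing geodesics, we see that the finite set $\{g\mid g\K\cap\K'\neq\emptyset\}$ generates $G$, and that in its word metric
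\begin{equation}\label{retract}
\d(g,h)\le\epsilon^{-1}\d_\T(X,X')+1\qquad\text{if } X\in g\K \text{ and } X'\in h\K.
\end{equation}
So orbit maps are quasi-isometric embeddings. Since $\Mod(S)\to\T(S)$ is Lipschitz, $G$ is undistorted. Powers of a multitwist grow linearly in $\Mod(S)$ and logarithmically in $\T(S)$, so $G$ contains none.

Suppose that $V=\langle v,w\rangle<G$ is reducible and that $[v,w]\ne1$. Let $\sigma=\sigma(V)$. Call a component of $S-\sigma$ \emph{large} if $V$ induces two independent pseudo-Anosov classes on it.

Pinch $\sigma$, keeping the other Fenchel--Nielsen coordinates fixed, to obtain a sequence $X_n$. By Minsky's product regions theorem \cite{Minsky}, $v$ and $w$ move the $X_n$ a bounded distance. If $X_n\in g_n\K$, then $g_n^{-1}vg_n$ and $g_n^{-1}wg_n$ are bounded by (\ref{retract}). Pass to a subsequence on which they are constant. Then $z_n=g_ng_1^{-1}$ centralizes $V$. So $z_n$ fixes the curves of $\sigma$ and acts trivially on the large components.

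The points $z_n^{-1}X_n$ lie in $g_1\K$ and subconverge to some $x\in W$. On these surfaces the length of $\sigma$ tends to zero, and each curve in a large component has bounded length. So $x$ is a lamination supported on $\sigma$ and the components that are not large. The commutator $[v,w]$ acts trivially on those components, and therefore fixes $x$. As it has infinite order, this contradicts proper discontinuity.
\end{proof}

\section{Quasi-isometric embedding in $\C(S)$}

Until Section \ref{converse}, $G$ is a pure, finitely generated group whose reducible subgroups are virtually abelian, and $\d$ is a word metric on it. A \textbf{geodesic} is a geodesic $\gamma\colon\{0,\dots,n\}\to G$. We abbreviate $\d_Y(\gamma(s),\gamma(t))$ to $\d_Y(s,t)$.

\subsection{Peripheral subgroups}\label{peripheral}

Let $P<G$ be nontrivial and reducible. It induces a cyclic or trivial group on each component of $S-\sigma(P)$. Let $Y_1,\dots,Y_r$ be the components where it is nontrivial, and choose $f_j$ supported on $Y_j$ inducing a generator. Each $p\in P$ is uniquely a product
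\begin{equation}\label{normalform}
p=\prod_j f_j^{\,n_j(p)}\prod_{\beta\in\sigma(P)}T_\beta^{\,m_\beta(p)}.
\end{equation}
So $P$ is abelian, and the $n_j$ and $m_\beta$ are homomorphisms to $\mathbb Z$.

The centralizer of a nontrivial reducible $g\in G$ preserves $\sigma(g)$, and so is the unique maximal reducible subgroup containing $g$. We call these subgroups \textbf{peripheral}. Distinct ones meet trivially, and no curve is fixed by nontrivial elements of two of them. A peripheral $P$ is its own normalizer, and is the stabilizer of each curve of $\sigma(P)$.

Choose a representative $P_0$ of each conjugacy class, and let $C_P=hP_0$ when $P=hP_0h^{-1}$. Let $\Y_P$ consist of the $Y_j$ and the annuli about $\sigma(P)$. The sets $\Y_P$ are pairwise disjoint.

\begin{lemma}\label{flat}
There are $\kappa,C>0$, depending on the conjugacy class of $P$, such that for $u,v\in C_P$:
\begin{enumerate}
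\item $\d_Y(u,v)\le C$ for every domain $Y\notin\Y_P$.
\item Each curve $\alpha$ fixed by no nontrivial element of $P$ crosses some $Y\in\Y_P$ with $\d_Y(u,v)\ge\kappa\,\d(u,v)-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $u=1$ and $v=p\in P$. A pseudo-Anosov class is loxodromic on the curve graph of its support, and its powers have uniformly bounded projections to proper subdomains \cite{MM1,MM2}. With (\ref{normalform}) this gives the first claim, and shows that $\d_{Y_j}(1,p)$ is comparable to $|n_j(p)|$.

The curve graph of the annulus about $\beta\in\sigma(P)$ is a quasi-line. On it $p$ coarsely translates by $m_\beta(p)$ plus a linear combination of the $n_j(p)$ for $Y_j$ adjacent to $\beta$. If $\alpha$ intersects $\beta$, it crosses these $Y_j$. Finally, the $n_j$ and $m_\beta$ of the domains crossed by $\alpha$ are jointly injective on $P$, since their common kernel fixes $\alpha$. The second claim follows.
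\end{proof}

Curves far from $\sigma(P)$ in $\C(S)$ satisfy the hypothesis of the second claim, so some $Y\in\Y_P$ always satisfies its conclusion.

\begin{lemma}\label{pigeon}
For each $L$ there are $L'$ and finitely many conjugacy classes of peripheral subgroups with the following properties. Let $\beta$ be $L$--short at $g\in G$.
\begin{enumerate}
\item If a nontrivial element of $P$ fixes $\beta$, then $P$ is in one of these classes and $\d(g,C_P)\le L'$.
\item If $\beta$ is also $L$--short at $h\in G$ and $\d(g,h)>L'$, then $\beta$ has nontrivial stabilizer.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many possibilities for $g^{-1}\beta$, and hence for $g^{-1}Pg$. For the second claim, some $u$ from a fixed finite subset of $G$ takes $g^{-1}\beta$ to $h^{-1}\beta$, and $hug^{-1}$ fixes $\beta$.
\end{proof}

By the distance formula, only finitely many domains $Y$ have $\d_Y(1,g)\ge K_0$ for some $g$ with $\d(1,g)\le\ell$. Call this finite set $\mathcal F_\ell$.

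\begin{lemma}\label{slow}
There is $C_0$ such that each $\eta>0$ has an $L(\eta)$ with the following property. If the interior of a geodesic of length $n$ misses the $L(\eta)$--neighborhood of $C_P$, then $\d_Y(0,n)\le\eta n+C_0$ for all $Y\in\Y_P$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil K_0/\eta\rceil$ and cut the geodesic into at most $n/\ell+1$ pieces of length at most $\ell$. If a piece starting at $t$ has projection at least $K_0$ to $Y$, then $\gamma(t)^{-1}Y\in\mathcal F_\ell$. Lemma \ref{pigeon}, applied to a curve of $\partial Y$, then bounds $\d(\gamma(t),C_P)$. For large $L(\eta)$ and $n\geq 2$ there are no such pieces.
\end{proof}

\subsection{Long excursions}

\begin{proposition}\label{long}
For all $c,L>0$ there are $\delta,L^*>0$ with the following property. Let $\gamma$ be a geodesic of length $n$, and let $T$ be a set of at least $cn$ times. For $t\in T$ let $\beta_t$ be $L$--short at $\gamma(t)$, and suppose that some curve is disjoint from all the $\beta_t$. Then some curve is $L^*$--short at two points of $\gamma$ at distance at least $\delta n$.
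\end{proposition}

\begin{proof}
Write $B(I)=\{\beta_t\mid t\in T\cap I\}$ and $B=B(T)$. We induct on the height of $B$, for all $c$ at once. Height zero is vacuous. Bounded values of $n$ are handled by enlarging $L^*$, so assume that $n$ is large.

Let $\alpha$ be a boundary curve of $B$. If $\alpha$ has trivial stabilizer, put $\alpha^*=\alpha$. Otherwise let $\alpha^*$ be a curve in the canonical reduction system of the peripheral subgroup containing its stabilizer.

Let $c_1=c/8$ and $\Lambda=\lceil2/c_1\rceil$. Call $t\in T$ \emph{typical} if both $[t,t+r)$ and $(t-r,t]$ contain at least $c_1r$ points of $T$ for all $1\le r\le n$. The times that fail on the right can be covered greedily by disjoint failing intervals of total length at most $2n$, and likewise on the left. So at least $cn/2$ times are typical, and two of them are at least $cn/2-1$ apart. Since $n/\Lambda\le cn/16$, it suffices to prove the following.

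\medskip\noindent\textbf{Claim.} \emph{If $t$ is typical, then either the conclusion of the proposition holds, or $\alpha^*$ is uniformly short at $\gamma(s)$ for some $s$ with $|s-t|\le n/\Lambda$.}\medskip

For $1\le r\le n/\Lambda$, each of the intervals
\[
I_r^-=(t-\Lambda r,\,t-r],\qquad I_r^+=[t+r,\,t+\Lambda r)
\]
contains at least $r$ points of $T$. Call $r$ \emph{deficient} if one of the $B(I_r^\pm)^\perp$ differs from $B^\perp$. Let $\ell$ be the largest deficient $r$, or $0$ if there is none. Let $\ell_0$ be a large constant, chosen last.

Suppose that $\ell\le\ell_0$. Then $\alpha$ is a boundary curve of $B(I^+_{\ell_0+1})$, a set of curves uniformly short at $\gamma(t)$. So $\alpha$ is uniformly short there. By Lemma \ref{pigeon}, so is $\alpha^*$.

Suppose that $\ell>\ell_0$. One of the $B(I_\ell^\pm)$ has smaller height than $B$, and the inductive hypothesis applies to it with density $1/\Lambda$. With Lemma \ref{pigeon}, it gives constants $\delta_1$ and $L_1$, a peripheral $P$ from finitely many classes, and two times in $[t-\Lambda\ell,t+\Lambda\ell]$, at least $\delta_1\ell$ apart, at which $\gamma$ is within $L_1$ of $C_P$. Let $\kappa$ serve in Lemma \ref{flat} for these classes, and put
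\[
\delta_2=(2+\Lambda/\delta_1)^{-1},\qquad \eta=\kappa\delta_2/4\Lambda,\qquad L_2=\max\{L_1,L(\eta)\}.
\]
Let $a$ and $b$ be the first and last times at which $\gamma$ is within $L_2$ of $C_P$. Let $r=1+\max\{\ell,|a-t|,|b-t|\}$. Then $b-a\ge\delta_1\ell$ and $r\le1+\Lambda\ell+(b-a)$, so
\[
b-a\ge\delta_2r.
\]
The curves of $\sigma(P)$ are uniformly short at $\gamma(a)$ and $\gamma(b)$. If $r>n/\Lambda$, the conclusion of the proposition holds. If $r\le n/\Lambda$ and a nontrivial element of $P$ fixes $\alpha$, then $\alpha^*\in\sigma(P)$ and we take $s=a$.

In the remaining case, Lemma \ref{flat} gives $Y\in\Y_P$ crossed by $\alpha$ with $\d_Y(a,b)\ge\kappa\delta_2r-C$. Since $r>\ell$, it is not deficient, and $\alpha$ is a boundary curve of both $B(I_r^\pm)$. So there are $t^\pm\in I_r^\pm$ with $\beta_{t^\pm}$ crossing $Y$. These curves are disjoint from $\alpha$, and hence $\d_Y(t^-,t^+)\le C$. Now $t^-<a<b<t^+$, and Lemma \ref{slow} applies to $[t^-,a]$ and $[b,t^+]$. This gives
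\[
\kappa\delta_2r-C\le\d_Y(a,b)\le2\eta\Lambda r+2C_0+C=\tfrac12\kappa\delta_2r+2C_0+C.
\]
None of these constants depends on $\ell_0$. Since $r>\ell_0$, this case does not occur when $\ell_0$ is large.
\end{proof}

\subsection{Geodesics without long excursions}

Assume now that $G$ is undistorted. The next lemma is a quantitative form of the argument of \cite{BBKL}, with Proposition \ref{long} in place of their criterion for reducibility.

\begin{lemma}\label{progress}
There are $L_0$ and $A$ with the following property. Say that a geodesic has an \textbf{$R$--excursion} if some curve is $L_0$--short at two of its points at distance at least $R$. If $R\geq1$ and a geodesic of length $n$ has no $R$--excursion, then
\[
n\le AR\,\big(\d_S(\gamma(0)c_0,\gamma(n)c_0)+1\big).
\]
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_D$ be a geodesic in $\C(S)$ from $\gamma(0)c_0$ to $\gamma(n)c_0$, and fix a large threshold $K$. Let $\Y_j$ be the set of proper domains not crossed by $v_j$ with $\d_Y(0,n)\ge K$. Let $w_j=\sum_{Y\in\Y_j}\d_Y(0,n)$. Undistortion, the distance formula, and bounded geodesic image give $n\le A_1(D+1+\sum w_j)$. So we may assume that $\sum w_j\ge n/2A_1$.

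\emph{Localizing.} Fix a large $E$. Let $s_j$ and $s_j'$ be the first times at which the Gromov product $(\gamma(t)c_0\cdot v_D)_{v_0}$ is at least $j-E$ and $j+E$, respectively. Put $s_j'=n$ if there is no such time. The lengths $n_j=s_j'-s_j$ sum to at most $(2E+1)n$.

If $s_j>0$, a geodesic from $v_0$ to $\gamma(s_j)c_0$ stays at least three away from $v_j$. If $s_j'<n$, so does a geodesic from $\gamma(s_j')c_0$ to $v_D$. For large $K$, bounded geodesic image gives $\d_Y(s_j,s_j')\ge\d_Y(0,n)/2$ for $Y\in\Y_j$. In particular $w_j\le A_2n_j$.

Let $c=1/4A_1(2E+1)$. The indices with $w_j<cn_j$ contribute at most $n/4A_1$ to $\sum w_j$. So there is a $j$ with
\begin{equation}\label{goodj}
w_j\ge cn_j\qquad\text{and}\qquad n_j\ge\frac{n}{4A_1A_2(D+1)}.
\end{equation}

\emph{Finding short curves.} Fix $K_1>2M$ exceeding the diameter of every projection of a marking. For $Y\in\Y_j$, let $J_Y\subset[s_j,s_j']$ run from the last $t$ with $\d_Y(s_j,t)<K_1$ to the first later $t$ with $\d_Y(t,s_j')<K_1$. For $t$ interior to $J_Y$, the times $s_j$, $t$, and $s_j'$ have pairwise $Y$--distances exceeding $2M$. By Behrstock's inequality, this cannot hold in two overlapping domains. So the interiors of the $J_Y$ have bounded multiplicity, and $\sum|J_Y|\le A_3n_j$.

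Cut each $J_Y$ into at most $|J_Y|/\ell+1$ pieces of length at most $\ell$. Let $N$ count the pairs consisting of a domain $Y\in\Y_j$ and a piece of $J_Y$ with projection at least $K_0$ to $Y$. Each piece has projection at most $C\ell$. If $K\ge8K_1+4K_0$, summing the triangle inequality over $Y$ gives
\[
cn_j/4\le K_0A_3n_j/\ell+C\ell N.
\]
Take $\ell\ge8K_0A_3/c$, so that $N$ is at least a definite multiple of $n_j$. If a counted piece of $J_Y$ starts at $t$, then $\gamma(t)^{-1}Y\in\mathcal F_\ell$. So at a definite proportion of the times in $[s_j,s_j']$ there is a uniformly short curve, a component of such a $\partial Y$, disjoint from $v_j$.

Proposition \ref{long} now gives uniform $\delta$ and $L_0$ for which $\gamma$ has a $\delta n_j$--excursion. So $\delta n_j<R$, and (\ref{goodj}) finishes the proof.
\end{proof}

\begin{lemma}[Small projections]\label{small}
For each $\eta>0$ there is $L_1$ such that the following holds for all large $R$. If a geodesic of length $n$ has no $R$--excursion and its interior misses the $L_1$--neighborhood of $C_P$, then $\d_Y(0,n)\le\eta R$ for all $Y\in\Y_P$.
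\end{lemma}

\begin{proof}
Let $o$ be a curve of $\partial Y$, and let $t_0$ minimize $\rho(t)=\d_S(o,\gamma(t)c_0)$. By symmetry it suffices to show that $\d_Y(t_0,n)\le\eta R/2$. Cut $[t_0,n]$ into consecutive blocks of length $\Lambda=\lceil 2AR\rceil$, numbered from zero. By Lemma \ref{progress}, $\rho\ge k-1$ from block $k$ onward.

Geodesics in a hyperbolic space stay logarithmically close to paths with the same ends. So there are $\lambda>1$ and $k_1$ with the following property. If $k\ge k_1$, a segment of length at most $\lambda^k$ on which $\rho\ge k-1$ has ends whose Gromov product at $o$ is at least $k/2$. By bounded geodesic image, its projection to $Y$ is at most some $C$.

Let $k_2=\lceil2\log_\lambda\Lambda\rceil$. For $k\ge k_1$, block $k$ contributes at most $C(2\Lambda\lambda^{-k}+1)$. So we may fix $k_0\ge k_1$, independent of $R$, such that the blocks $k_0\le k<k_2$ contribute at most $\eta R/8+Ck_2$. By Lemma \ref{slow}, we may then fix $L_1$ such that the blocks $k<k_0$ contribute at most $\eta R/8+C_0$.

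Group the remaining blocks according to the ranges $2^ik_2\le k<2^{i+1}k_2$. For large $R$, group $i$ has length at most $\lambda^{2^ik_2}$, so its ends have Gromov product at least $2^{i-1}k_2$. The ends of the whole remaining segment then have Gromov product at least $\min_i\big(2^{i-1}k_2-\delta_0(i+1)\big)$, where $\delta_0$ is the hyperbolicity constant. This is large, so the segment contributes at most $C$.

The total is $\eta R/4+O(\log R)$.
\end{proof}

\subsection{Undistorted groups are geometrically finite}

Let $\mathcal P$ be the union of the finitely many conjugacy classes that Lemma \ref{pigeon} attaches to $L_0$. Let $\kappa$ serve for them in Lemma \ref{flat}, and put $\eta=\kappa/8$. Let $L$ exceed the constant $L'$ of Lemma \ref{pigeon} for $L_0$ and the constant $L_1$ of Lemma \ref{small}. Write $N(P)$ for the $L$--neighborhood of $C_P$. Below, $C$ denotes constants independent of $R$, and $R$ is large.

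Let $\gamma$ be a geodesic of length $n$, and set $a_0=b_0=0$. Let $a_i\ge b_{i-1}$ be the first time such that, for some $P_i\in\mathcal P$, the geodesic is in $N(P_i)$ both at $a_i$ and at some time at least $a_i+R$. Let $b_i$ be the last time at which it is in $N(P_i)$. The process stops after $m$ steps, and we put $a_{m+1}=n$. Call the $a_i$ and $b_i$ \emph{breaks}.

The $P_i$ are distinct. The segment $[b_{i-1},a_i]$ has no $R$--excursion, and its interior misses $N(P_{i-1})$ and $N(P_i)$. By Lemma \ref{small},
\begin{equation}\label{gap}
\d_Y(b_{i-1},a_i)\le\eta R\qquad\text{for }Y\in\Y_{P_{i-1}}\cup\Y_{P_i}.
\end{equation}
Call $Y\in\Y_{P_i}$ \emph{deep} if $\d_Y(a_i,b_i)\ge7\eta R$. By Lemma \ref{flat}, each curve fixed by no nontrivial element of $P_i$ crosses a deep domain of $P_i$.

\begin{lemma}[No cancellation]\label{nocancel}
If $Y\in\Y_{P_i}$, and $s\le a_i$ and $s'\ge b_i$ are breaks, then $\d_Y(s,a_i)\le2\eta R$ and $\d_Y(b_i,s')\le2\eta R$. In particular, $\d_Y(s,s')\ge3\eta R$ when $Y$ is deep.
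\end{lemma}

\begin{proof}
We prove the first inequality by induction on $i$. The second is symmetric. By (\ref{gap}) we may assume that $i>1$ and $s\le a_{i-1}$.

A curve $\beta$ of $\partial Y$ has stabilizer $P_i$, so it crosses a deep domain $Z$ of $P_{i-1}$. As $\beta$ is uniformly short at $\gamma(a_i)$, (\ref{gap}) gives $\d_Z(a_{i-1},\beta)\ge6\eta R-C$. By induction, a geodesic in $\C(Z)$ between the projections of $\gamma(s)\mu$ and $\gamma(a_{i-1})\mu$ stays at least $4\eta R-C$ from $\pi_Z(\beta)$.

Either $Y$ overlaps $Z$ or $Y\subsetneq Z$. Behrstock's inequality in the first case, and bounded geodesic image in the second, give $\d_Y(s,a_{i-1})\le C$. Also $\d_Y(a_{i-1},b_{i-1})\le C$ by Lemma \ref{flat}. So $\d_Y(s,a_i)\le\eta R+C\le2\eta R$.
\end{proof}

Let $x_i=\gamma(a_i)c_0$. For $i<j<k$, every geodesic from $x_i$ to $x_k$ has a vertex missing a deep domain of $P_j$. That vertex is disjoint from a curve $\beta_j\in\sigma(P_j)$, and so is close to $x_j$. Thus, for some $C_1\geq1$,
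\begin{equation}\label{aligned}
\d_S(x_i,x_k)\ge\d_S(x_i,x_j)+\d_S(x_j,x_k)-C_1.
\end{equation}

\begin{lemma}\label{spread}
If $\d_S(x_i,x_k)\le D$, then $k-i\le(D+1)4^H$.
\end{lemma}

\begin{proof}
Otherwise one vertex is disjoint from $4^H$ of the $\beta_j$. Order these by index and cut them into four equal consecutive parts. If the set $B^\perp$ of some part differs from that of the whole, pass to that part, whose height is smaller, and repeat. We end with four consecutive nonempty parts having the same $B^\perp$. Let $\alpha$ be a common boundary curve.

Take one index from the second part and one from the third. For at least one of them, say $j$, no nontrivial element of $P_j$ fixes $\alpha$. So $\alpha$ crosses a deep domain $Y$ of $P_j$. Then $Y$ is crossed by some $\beta_{j^-}$ in the first part and some $\beta_{j^+}$ in the fourth. Both are disjoint from $\alpha$, so $\d_Y(a_{j^-},a_{j^+})\le C$. This contradicts Lemma \ref{nocancel}.
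\end{proof}

Choose $N$ so that $\d_S(x_i,x_k)\ge2C_1$ whenever $k-i\ge N$. Cut the sequence $x_0,\dots,x_{m+1}$ into runs of between $N$ and $2N$ steps, using a single run if there are fewer than $N$ steps. By (\ref{aligned}), $\d_S(x_0,x_{m+1})$ is at least half the sum of the distances across the runs. The distance across a run is at least $\d_S(x_j,x_{j+1})-2C_1$ for each of its steps, and Lemma \ref{progress} gives $\d_S(x_j,x_{j+1})\ge(a_{j+1}-b_j)/AR-C$. So, with $R$ now fixed,
\[
m+\sum_j(a_{j+1}-b_j)\le A'\,\big(\d_S(\gamma(0)c_0,\gamma(n)c_0)+1\big).
\]

Let $\Gh$ be coned off along the $C_P$ with $P\in\mathcal P$. The distance from $\gamma(0)$ to $\gamma(n)$ in $\Gh$ is at most $2L+1$ times the left side. So the Lipschitz orbit map $\Gh\to\C(S)$ is a quasi-isometric embedding, and $\Gh$ is hyperbolic.

An edge of $\Gh$ other than those added to $C_P$ has bounded projection to each $Y\in\Y_P$. By Lemma \ref{flat}, a path of such edges with ends in $C_P$ has length at least a linear function of the distance between its ends in $G$. So $G$ is relatively hyperbolic by the criterion of Section \ref{relhyp}. Every group has a pure subgroup of finite index, so this proves one direction of Theorem \ref{undistorted}.

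\subsection{The converse}\label{converse}

Let $G$ be geometrically finite, and pass to a pure subgroup of finite index. A nontrivial reducible subgroup has bounded orbits in $\Gh$, so it lies in one of the conjugates of the given abelian subgroups. These are therefore the peripheral subgroups of Section \ref{peripheral}.

\begin{lemma}\label{entry}
A geodesic of $\Gh$ containing none of the edges added to $C_P$ has uniformly bounded projection to every $Y\in\Y_P$.
\end{lemma}

\begin{proof}
Its image is a uniform quasi-geodesic in $\C(S)$. Bounded geodesic image applies on either side of a subsegment of bounded length near $\partial Y$. Each edge of that subsegment contributes a bounded amount by Lemma \ref{flat}.
\end{proof}

Consider a geodesic of $\Gh$ from $1$ to $g$. Its length is at most linear in $\d_S(1,g)$. By Lemmas \ref{flat} and \ref{entry}, each of its edges $[u,v]$ in a coset $C_P$ gives a $Y\in\Y_P$ with $\d_Y(1,g)\ge\kappa\,\d(u,v)-C$. Different edges give different domains. The distance formula shows that $G$ is undistorted, and Theorem \ref{undistorted} is proved. \qed

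\section{Dynamics on $\PML(S)$}

\begin{theorem}\label{sufficient}
A pure, twist-free, geometrically finite group $G$ has a compact Kleinian manifold.
\end{theorem}

Together with Theorems \ref{necessary} and \ref{undistorted}, this proves Theorem \ref{main}. We fix such a $G$ for the rest of the section.

\subsection{Closing a cusp}

Let $P$ be peripheral, with components $Y_j$ as in Section \ref{peripheral}. There are laminations $\lambda_j^\pm$ on $Y_j$ with $p\lambda_j^\pm=e^{\pm\chi_j(p)}\lambda_j^\pm$, where $\chi_j$ is a positive multiple of $n_j$. For $x\in\Tb$ put
\[
E_x(p)=\sum_j\Big(i(x,\lambda_j^+)\,e^{\chi_j(p)}+i(x,\lambda_j^-)\,e^{-\chi_j(p)}\Big),\qquad c(x)=\inf_{p\in P}\|x\|_p.
\]

\begin{lemma}\label{formula}
The numbers $\|x\|_p$ and $c(x)+E_x(p)$ agree up to a factor independent of $x\in\Tb$ and $p\in P$.
\end{lemma}

\begin{proof}
Since $\mu$ fills, $E_x(p)=\sum_j i(p^{-1}x,\lambda_j^++\lambda_j^-)\le C\|x\|_p$. This gives the lower bound for $\|x\|_p$.

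As $G$ is twist-free, $m_\beta(p)=0$ whenever $n_j(p)=0$ for all $Y_j$ adjacent to $\beta$. So $m_\beta$ is a rational combination of these $n_j$. Replace each $f_j$ by a power times suitable twists about $\partial Y_j$, so that $\langle f_1,\dots,f_r\rangle$ contains a finite index subgroup $P'$ of $P$.

Each $f_j$ is a product of twists about curves in $Y_j$ and $\partial Y_j$. By (\ref{twist}) and (\ref{fill}),
\[
\|y\|_{f_j^{\pm1}}\le\|y\|+C\big(i(y,\lambda_j^+)+i(y,\lambda_j^-)\big)
\]
for every current $y$. Go from $p'$ to $p$ in $P'$, changing one exponent at a time, and sum the geometric series. We obtain
\[
\|x\|_p\le\|x\|_{p'}+C\big(E_x(p')+E_x(p)\big)\le C'\big(\|x\|_{p'}+E_x(p)\big).
\]
This extends from $P'$ to $P$ at the cost of a constant. Take the infimum over $p'$.
\end{proof}

Let $\wt(x)\subset\mathrm{Hom}(P,\mathbb R)$ be the convex hull of those $\pm\chi_j$ with $i(x,\lambda_j^\pm)>0$, together with $0$ if $c(x)>0$. There are finitely many such polytopes.

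Let $Z_P$ be the set of $x$ for which $0$ is not interior to $\wt(x)$. Since the $n_j$ are integral, $x\in Z_P$ exactly when there is a nontrivial $p\in P$ such that $x$ has zero intersection with the attracting lamination of each pseudo-Anosov component of $p$. So $Z_P$ is a closed subset of $\PML(S)$.

Choose $\varphi\in\mathrm{Hom}(P,\mathbb R)$ outside all proper affine subspaces spanned by subsets of $\{0,\pm\chi_j\}$. Take it so small that it lies in every polytope spanned by such a subset that has $0$ in its interior. Put
\[
F_x(p)=\log\|x\|_p-\varphi(p),\qquad W_P=\{x\in\Tb\mid F_x(p)\to+\infty\text{ as }p\to\infty\}.
\]

\begin{proposition}\label{cusp}
The set $W_P$ is open and contains $\Tb-Z_P$, and $P$ acts properly discontinuously and cocompactly on it.
\end{proposition}

\begin{proof}
By Lemma \ref{formula}, $F_x$ is uniformly close to a maximum of finitely many affine functions on $P\otimes\mathbb R$, whose gradients have convex hull $\wt(x)-\varphi$. So $F_x$ is bounded below exactly when $\varphi\in\wt(x)$, and $x\in W_P$ exactly when $\varphi$ is interior to $\wt(x)$. By the choice of $\varphi$, these conditions coincide, and they hold when $x\notin Z_P$.

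The set of $x$ for which $F_x$ is least at $1$ is therefore a closed subset of $\Tb$ contained in $W_P$. It meets every orbit in $W_P$, so the action is cocompact.

Let $x\in W_P$. Then $F_x-F_x(1)$ is as large as we like at the lattice points near some sphere about the origin of $P\otimes\mathbb R$. The same holds for all $y$ near $x$. Since $F_y$ is uniformly close to a convex, uniformly Lipschitz function, $F_y(p)-F_y(1)\to+\infty$ uniformly for such $y$. So $W_P$ is open, and the divergence is uniform on its compact subsets. If $y=p^{-1}x$, then
\[
F_x(p)-F_x(1)=-\big(F_y(p^{-1})-F_y(1)\big).
\]
So only finitely many $p$ allow $x$ and $y$ to lie in a given compact subset of $W_P$.
\end{proof}

We choose $\varphi$ for one $P$ in each conjugacy class and translate. This defines the $W_P$ equivariantly, since each $P$ is its own normalizer.

\subsection{Laminations over the Bowditch boundary}

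A conical point $\xi\in\partial G$ is a point of $\partial\C(S)$, and we let $Z_\xi\subset\PML(S)$ be the set of laminations supported on it. We now have an equivariant family of closed sets $Z_a$, indexed by $a\in\partial G$.

\begin{proposition}\label{Z}
Let $x_n\to x$ in $\Tb$, with $\|x_n\|=1$, and let $a\in\partial G$.
\begin{enumerate}
\item The sets $Z_a$ are pairwise disjoint.
\item If $g_n\to a$ and $\|x_n\|_{g_n}$ is bounded, then $x\in Z_a$.
\item If $a_n\to a$ and $x_n\in Z_{a_n}$, then $x\in Z_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x\in Z_P$, with $p$ as in the description of $Z_P$. A minimal component of $x$ is either one of the attracting laminations of $p$, or crosses no pseudo-Anosov component of $p$. In both cases it fills a proper subsurface, whose boundary $p$ fixes since $G$ is twist-free. So $x$ determines $P$, and lies in no $Z_\xi$. Distinct conical points are distinct laminations.

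\smallskip
For the rest we use the following criterion.

\smallskip\noindent$(*)$ \emph{Suppose that $p_n\to\infty$ in $P$, and that for each $j$ there are curves $e_n$ in a bounded subset of $\C(Y_j)$ with $i(x_n,p_ne_n)$ bounded. Then $x\in Z_P$.}\smallskip

To see this, pass to a subsequence on which each $\chi_j(p_n)$ is constant or tends to $\pm\infty$. In the latter case $\|p_ne_n\|\to\infty$, and $p_ne_n\to\lambda_j^\pm$ projectively by Klarreich's theorem. So $i(x,\lambda_j^\pm)=0$. Every element of $\wt(x)$ is thus bounded above on the $p_n$, and $0$ is not interior to $\wt(x)$.

For a peripheral $P$, fix a compact $\D\subset\Gb-\{P\}$ whose interior meets every $P$--orbit in $\Gb-\{P\}$. By Lemma \ref{entry} and Section \ref{relhyp}, the markings $g\mu$ with $g\in\D\cap G$ project to a bounded subset of each $\C(Y_j)$.

(2) If $a$ is conical, then $\|g_nc_0\|\to\infty$ and $g_nc_0$ subconverges projectively to some $\nu\in Z_a$. So $i(x,\nu)=0$, and $x\in Z_a$. If $a=P$, write $g_n=p_nh_n$ with $h_n\in\D$. Take $e_n\in\pi_{Y_j}(h_n\mu)$, and apply (\ref{surgery}) and $(*)$.

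(3) Given $b\in\partial G$ and $y\in Z_b$, there is a lamination $\nu$ with $i(y,\nu)=0$ that is a projective limit of curves $c_k$, uniformly short at points $g_k\to b$. Call it a \emph{witness} for $y$. For conical $b$, take $c_k=g_kc_0$. For $b=Q$, let $q\in Q$ be as in the description of $Z_Q$. Take $\nu$ to be the attracting lamination on any pseudo-Anosov component of $q$. Take $g_k=q^kh$ with $h\in C_Q$, and $c_k=q^kc$ with $c$ a curve of that component that is uniformly short at $h$.

If $P\ne b$ and $j$ is given, we may choose the witness to intersect $\partial Y_j$. This is clear for conical $b$. For $b=Q$, the element $q$ fixes no curve of $\partial Y_j$, so such a curve crosses a pseudo-Anosov component of $q$.

Suppose that $a$ is conical. Witnesses for the $x_n$ subconverge to some $\nu$ with $i(x,\nu)=0$. By a diagonal argument, $\nu$ is a projective limit of curves converging to $a$. So $\nu\in Z_a$, and $x\in Z_a$.

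Suppose that $a=P$. Since $Z_P$ is closed, we may assume that $a_n\ne P$. Write $a_n=p_nb_n$ with $b_n$ interior to $\D$, so that $p_n\to\infty$. Choose a witness $\nu_n$ for $p_n^{-1}x_n$ that intersects $\partial Y_j$, and obtain $e_n$ by surgery on an arc of $\nu_n\cap Y_j$. This arc is parallel to an arc of $c_k\cap Y_j$ for large $k$, and then $g_k\in\D$. So the $e_n$ lie in a bounded subset of $\C(Y_j)$. Also $i(x_n,p_ne_n)\le4\,i(x_n,\partial Y_j)$, and $(*)$ applies.
\end{proof}

\begin{corollary}\label{northsouth}
If $g_n\to a$, $g_n^{-1}\to b$, and $x_n\to x\notin Z_b$, then every accumulation point of $g_nx_n$ lies in $Z_a$.
\end{corollary}

\begin{proof}
By part (2), $\|g_nx_n\|=\|x_n\|_{g_n^{-1}}\to\infty$. So $y_n=g_nx_n/\|g_nx_n\|$ has $\|y_n\|_{g_n}\to0$, and part (2) applies again.
\end{proof}

\subsection{Proof of Theorem \ref{sufficient}}

Put $U_P=\Tb-W_P\subset Z_P$ for peripheral $P$, and $U_\xi=Z_\xi$ for conical $\xi$. Let
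\[
W=\Tb-\bigcup_{a\in\partial G}U_a.
\]
This set is invariant and contains $\T(S)$. By Proposition \ref{Z}(1), it contains each $Z_P\cap W_P$. We pass to subsequences freely.

\medskip\noindent\textbf{$W$ is open.} Let $x_n\in U_{a_n}$, with $x_n\to x$ and $a_n\to a$. If $a$ is conical, then $x\in U_a$ by Proposition \ref{Z}(3). If $a=P$, we may assume that $a_n\ne P$, as $U_P$ is closed. Write $a_n=p_nb_n$ with $b_n\to b\neq P$ and $p_n\to\infty$. Then $p_n^{-1}x_n$ converges to a point of $Z_b\subset W_P$. Since $P$ acts properly on $W_P$, we have $x\in U_P$.

\medskip\noindent\textbf{The action is proper.} Suppose that $x_n\to x\in W$ and $y_n=g_nx_n\to y\in W$, with the $g_n$ distinct. We first rewrite this as
\begin{equation}\label{rewrite}
y_n=h_nx_n',\qquad h_n^{-1}\to b\in\partial G,\qquad x_n'\to x'\notin Z_b.
\end{equation}
If $h_n=g_n$ does not serve, then $g_n^{-1}$ tends to some $P$ with $x\in Z_P\cap W_P$. Choose $p_n\to\infty$ in $P$ so that $h_n^{-1}=p_ng_n^{-1}$ stays in a compact subset of $\Gb-\{P\}$. Then $x_n'=p_nx_n$ tends to some $x'\in U_P$. If $h_n$ were a constant $h$, then $y=hx'$ would lie outside $W$. So $h_n^{-1}\to b\ne P$, and (\ref{rewrite}) holds.

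Let $h_n\to a$. By Corollary \ref{northsouth}, $y\in Z_a$. So $a$ is a peripheral $Q$, and $y\in W_Q$. Choose $q_n\to\infty$ in $Q$ so that $k_n=q_nh_n$ stays in a compact subset of $\Gb-\{Q\}$. Then $k_nx_n'=q_ny_n$ tends to some $y'\in U_Q$, and $h_n^{-1}=k_n^{-1}q_n$.

If $k_n$ is a constant $k$, then $b=k^{-1}Q$ and $x'=k^{-1}y'\in Z_b$, contrary to (\ref{rewrite}). Otherwise $k_n\to a'\ne Q$. Since $q_n\to Q$, the sequences $k_n^{-1}q_n$ and $k_n^{-1}$ have the same limit, which is $b$. Corollary \ref{northsouth} gives $y'\in Z_{a'}$, contrary to $y'\in Z_Q$.

\medskip\noindent\textbf{The action is cocompact.} We show that every sequence $x_n$ in $W$ has translates accumulating in $W$. The sets $Z_P\cap W_P$ fall into finitely many orbits, and each is compact modulo $P$. So we may assume that $x_n$ lies in no $Z_a$. By Proposition \ref{Z}(2), the function $g\mapsto\|x_n\|_g$ is then proper. After translating,
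\[
\|x_n\|_g\ge\|x_n\|=1\qquad\text{for all }g\in G,
\]
as in the fundamental domains of \cite{MP,KL}. The limit $x$ satisfies the same inequalities.

Suppose that $x\in Z_\xi$ with $\xi$ conical. Take $g_k\to\xi$ with $g_k^{-1}\to b$ and $g_k^{-1}\xi\to c\ne b$. The currents $y_k=g_k^{-1}x/\|x\|_{g_k}$ have $\|y_k\|=1$ and $\|y_k\|_{g_k^{-1}}\le1$. By Proposition \ref{Z}, their limit lies in both $Z_b$ and $Z_c$, which is impossible.

So either $x\in W$, and we are done, or $x\in U_P$ for some $P$. In that case choose $p_n\in P$ with $p_nx_n\to x'\in W_P$. Then $p_n\to\infty$, since $x\notin W_P$. The currents $x_n'=p_nx_n/\|p_nx_n\|$ have $\|x_n'\|_{p_n}\le1$. By Proposition \ref{Z}(2), $x'\in Z_P\cap W_P\subset W$. \qed

\subsection{Largest domains}

The failure of uniqueness found in \cite{fake} occurs whenever there is a cusp.

\begin{corollary}
Let $G$ be pure, twist-free, and geometrically finite, but not convex cocompact. Then there is no largest open subset of $\PML(S)$ on which $G$ acts properly discontinuously.
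\end{corollary}

\begin{proof}
By Theorem \ref{KLthm} there is a peripheral $P$. Let $\Omega_\pm$ be the domains in $\PML(S)$ built from $\pm\varphi$. Choose a basis of $\mathrm{Hom}(P,\mathbb R)$ from among the $\pm\chi_j$ in which $\varphi$ has positive coordinates. Let $x$ be the sum of the corresponding $\lambda_j^\pm$ and a curve of $\sigma(P)$. Then $\wt(x)$ is the simplex spanned by $0$ and this basis. So $x\in\Omega_+-\Omega_-$. By symmetry $\Omega_-$ is nonempty, and so contains a filling lamination $y$.

A uniquely ergodic lamination outside $\Omega_-$ is the only point of some $Z_\xi$. By Corollary \ref{northsouth}, it is a limit of translates of $y$. So $\Omega_-$ is dense. Being cocompact, it is also closed in every larger domain of discontinuity. Hence it is maximal, although it does not contain $\Omega_+$.
\end{proof}

\section{Questions}\label{questions}

Theorem \ref{main} excludes multitwists, but it does not exclude an element that is pseudo-Anosov on a subsurface and twists about a curve away from that subsurface. With such elements, the sets $Z_P$ need not be disjoint.

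\begin{question}
Which geometrically finite groups that are not twist-free have compact Kleinian manifolds?
\end{question}

Our domains depend on the choice of a chamber of characters for each cusp.

\begin{question}
Does every compact Kleinian manifold of a pure twist-free group arise from such a choice?
\end{question}

\begin{thebibliography}{99}

\bibitem{RGF} T.~Aougab, H.~Bray, S.~Dowdall, H.~Hoganson, S.~Maloni, and B.~Whitfield. Constructing reducibly geometrically finite subgroups of the mapping class group. arXiv:2501.13234.

\bibitem{Behrstock} J.~Behrstock. Asymptotic geometry of the mapping class group and Teichm\"uller space. \emph{Geom. Topol.} 10 (2006).

\bibitem{BBKL} M.~Bestvina, K.~Bromberg, A.~Kent, and C.~Leininger. Undistorted purely pseudo-Anosov groups. \emph{J. Reine Angew. Math.} 760 (2020).

\bibitem{Bonahon} F.~Bonahon. The geometry of Teichm\"uller space via geodesic currents. \emph{Invent. Math.} 92 (1988).

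\bibitem{Bowditch} B.~Bowditch. Relatively hyperbolic groups. \emph{Internat. J. Algebra Comput.} 22 (2012).

\bibitem{DGO} F.~Dahmani, V.~Guirardel, and D.~Osin. Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces. \emph{Mem. Amer. Math. Soc.} 245 (2017).

\bibitem{DDLS} S.~Dowdall, M.~Durham, C.~Leininger, and A.~Sisto. Extensions of Veech groups II: Hierarchical hyperbolicity and quasi-isometric rigidity. \emph{Comment. Math. Helv.} 99 (2024).

\bibitem{FM} B.~Farb and L.~Mosher. Convex cocompact subgroups of mapping class groups. \emph{Geom. Topol.} 6 (2002).

\bibitem{Ham} U.~Hamenst\"adt. Word hyperbolic extensions of surface groups. arXiv:math/0505244.

\bibitem{Hruska} G.~C.~Hruska. Relative hyperbolicity and relative quasiconvexity for countable groups. \emph{Algebr. Geom. Topol.} 10 (2010).

\bibitem{Ivanov} N.~Ivanov. \emph{Subgroups of Teichm\"uller modular groups}. Amer. Math. Soc., 1992.

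\bibitem{KLP} M.~Kapovich, B.~Leeb, and J.~Porti. Dynamics on flag manifolds: domains of proper discontinuity and cocompactness. \emph{Geom. Topol.} 22 (2018).

\bibitem{KL} A.~Kent and C.~Leininger. Shadows of mapping class groups: capturing convex cocompactness. \emph{Geom. Funct. Anal.} 18 (2008). arXiv:math/0505114.

\bibitem{fake} A.~Kent and C.~Leininger. A fake Schottky group in $\Mod(S)$. arXiv:0905.1414.

\bibitem{Klarreich} E.~Klarreich. The boundary at infinity of the curve complex and the relative Teichm\"uller space. \emph{Groups Geom. Dyn.} 16 (2022).

\bibitem{Loa} C.~Loa. Free products of abelian groups in mapping class groups. arXiv:2103.05144.

\bibitem{MM1} H.~Masur and Y.~Minsky. Geometry of the complex of curves I: Hyperbolicity. \emph{Invent. Math.} 138 (1999).

\bibitem{MM2} H.~Masur and Y.~Minsky. Geometry of the complex of curves II: Hierarchical structure. \emph{Geom. Funct. Anal.} 10 (2000).

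\bibitem{MP} J.~McCarthy and A.~Papadopoulos. Dynamics on Thurston's sphere of projective measured foliations. \emph{Comment. Math. Helv.} 64 (1989).

\bibitem{Minsky} Y.~Minsky. Extremal length estimates and product regions in Teichm\"uller space. \emph{Duke Math. J.} 83 (1996).

\bibitem{Mosher} L.~Mosher. Problems in the geometry of surface group extensions. In \emph{Problems on mapping class groups and related topics}, Proc. Sympos. Pure Math. 74, 2006.

\bibitem{Udall} B.~Udall. Combinations of parabolically geometrically finite groups and their geometry. arXiv:2307.06468.

\bibitem{Weisman} T.~Weisman. An extended definition of Anosov representation for relatively hyperbolic groups. arXiv:2205.07183.

\bibitem{Wolpert} S.~Wolpert. The length spectra as moduli for compact Riemann surfaces. \emph{Ann. of Math.} 109 (1979).

\end{thebibliography}

\end{document}
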